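\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\QE}{\mathrm{QE}}

\begin{document}

\title{Optimal Equilibria for Quantized Games and Three Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bleiler observed that quantized versions of the Prisoner's Dilemma and
Simplified Poker have equilibria that outperform classical correlated
equilibria. This paper asks how large the gain can be. We consider all proper
protocols in which each player sends one qubit to a referee who keeps only
classical records, and we allow the players all quantum operations. Every
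equilibrium outcome then satisfies one linear inequality per player.
Conversely, above explicit payoff thresholds, every distribution satisfying
these inequalities is a pure equilibrium outcome of an
Eisert--Wilkens--Lewenstein protocol whose gate is drawn in secret. This gives
the optimal equilibrium welfare of every symmetric two-strategy game with any
number of players. Generically, that optimum beats all correlated equilibria
unless one of them already maximizes welfare. For the Prisoner's Dilemma the
optimum is exactly $13/5$, above Bleiler's $9/4$ and the $5/2$ of Eisert and
Wilkens. For Chicken it is $7/4$. In Simplified Poker the most that the first
player can secure is exactly $15/14$, above Bleiler's $15/16$.
\end{abstract}

\section{Classical Background}

We start with the games to be quantized.

\begin{definition}
A \emph{game} $G$ with $n\ge2$ players and $d\ge2$ strategies each consists of
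payoff functions $u_i:S\to\mathbb R$, $i=1,\dots,n$, on $S=\mathbb Z_d^n$. An
\emph{outcome} is a probability distribution $\mu$ on $S$. Its expected payoffs
are written $u_i(\mu)$, and its \emph{welfare} is
$W(\mu)=\frac1n\sum_iu_i(\mu)$. The game is \emph{symmetric} if it is invariant
under all permutations of the players.
\end{definition}

Our examples are the three games of \cite{Bleiler}, shown in
Table~\ref{tab:games}. Player 1 chooses the row.

\begin{table}[h]
\centering\small
\begin{tabular}{r|c|c|}
 &$0$&$1$\\ \hline
$0$&$(3,3)$&$(0,5)$\\ \hline
$1$&$(5,0)$&$(1,1)$\\ \hline
\end{tabular}\qquad
\begin{tabular}{r|c|c|}
 &$0$&$1$\\ \hline
$0$&$(2,2)$&$(0,3)$\\ \hline
$1$&$(3,0)$&$(-1,-1)$\\ \hline
\end{tabular}

\medskip
\begin{tabular}{r|c|c|}
 &$0$&$1$\\ \hline
$0$&$(5/4,-5/4)$&$(0,0)$\\ \hline
$1$&$(0,0)$&$(5/2,-5/2)$\\ \hline
\end{tabular}
\caption{Prisoner's Dilemma (left), Chicken (right), Simplified Poker (below)}
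\label{tab:games}
\end{table}

Suppose a referee secretly draws $a\in S$ from $\mu$ and recommends $a_i$ to
player $i$. The outcome $\mu$ is a \emph{correlated equilibrium} \cite{Aumann}
if no player gains by playing $f(a_i)$ instead, for any function $f$. When $d=2$
it suffices to check the two constant functions, since each of them disobeys
exactly one recommendation.

Quantization will lead to a weaker condition. Write $e_i$ for the $i$th unit
vector of $S$, and $\mu+s$ for the translate of $\mu$ by $s\in S$.

\begin{definition}
An outcome $\mu$ is a \emph{shift equilibrium} if
\begin{equation}\label{eq:shift}
u_i(\mu)\ge u_i(\mu+ge_i)\qquad\text{for all $i$ and all } g\in\mathbb Z_d .
\end{equation}
\end{definition}

This is an instance of the $\Phi$-equilibria of Greenwald and Jafari \cite{GJ}.
Every correlated equilibrium is a shift equilibrium. For $d=2$ there is one
inequality per player: nobody gains by \emph{always} reversing the
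recommendation.

Two benchmarks will be used. Let $\bar u_i$ be the payoff of the uniform
distribution on $S$. For $c\in\mathbb Z_d$ let $\nu_c$ be uniform on
$\{s:\sum_js_j=c\}$, and put
\[
\tau_i=\max_c u_i(\nu_c).
\]

\section{A Formalism for Quantum Mediation}

Quantum games originate with Meyer \cite{Meyer} and with Eisert, Wilkens and
Lewenstein (EWL) \cite{EWL}. The cooperative equilibrium of \cite{EWL} depends
on a restriction of the players' operations \cite{BHcomment}. Without that
restriction, the maximally entangled EWL game has an equilibrium with uniform
outcome. Bleiler \cite{Bleiler} introduced proper and complete quantizations,
and used this equilibrium to show that a complete quantization can outperform
correlated equilibria. In the Prisoner's Dilemma it pays $9/4$. Eisert and
Wilkens \cite{EW} had found a mixed equilibrium paying $5/2$, and the
classification of Bolonek-Laso\'n and Kosi\'nski \cite{BK}, which builds on
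Landsburg's \cite{Landsburg}, contains nothing better. Landsburg also proved
that in a zero-sum game every equilibrium of this protocol pays $\bar u_i$,
which is $15/16$ for player 1 in Simplified Poker.

Other work includes comparisons with correlated equilibria in particular games
\cite{Szopa}, existence of mixed equilibria \cite{FU}, pure equilibria in
particular multiplayer games \cite{BHmulti}, and a public goods mechanism using
several qubits per player \cite{CHB}. Quantum advice followed by classical moves
can help in Bayesian games \cite{WSW}, but for the games considered here it
yields only correlated equilibria \cite{Deckelbaum}.

The EWL results just cited concern particular protocols. A game has many
quantizations, and we shall optimize over them. Like the classical referee of
Section 1, ours may observe a secret random event.

\begin{definition}\label{def:protocol}
A \emph{protocol} for $G$ consists of finite-dimensional Hilbert spaces
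$\mathcal H_1,\dots,\mathcal H_n$ and finitely many \emph{keys} $k$. Each key
has a probability $\pi_k>0$, a state $\rho_k$ on $\bigotimes_i\mathcal H_i$, and
a measurement (POVM) $(M^k_s)_{s\in S}$ on $(\mathbb C^d)^{\otimes n}$. A
\emph{strategy} of player $i$ is any quantum channel $\Phi_i$ from
$\mathcal H_i$ to $\mathbb C^d$. The outcome of a strategy profile is
\[
\mu(s)=\sum_k\pi_k\tr\big[M^k_s\,(\Phi_1\otimes\dots\otimes\Phi_n)(\rho_k)\big].
\]
The protocol is \emph{proper} if there are strategies $C_{i,a}$,
$a\in\mathbb Z_d$, such that $(C_{1,s_1},\dots,C_{n,s_n})$ yields $s$ with
certainty for every $s\in S$. We write $\QE(G)$ for the set of Nash equilibrium
outcomes of all proper protocols.
\end{definition}

Taking square roots of probabilities gives a protocol in the sense of
\cite{Bleiler}. Mixtures of channels are channels, so a proper protocol is a
complete quantization in that sense, and mixing strategies adds nothing. The
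states $\rho_k$ may carry any amount of classical or quantum advice.

There are two restrictions: each message has dimension $d$, and the referee
retains no quantum system. Both hold for the EWL protocol, and some such
restriction is needed. In the Prisoner's Dilemma, a third classical message
meaning ``cooperate for me exactly when my opponent also sends this message''
already sustains full cooperation, as in \cite{MT}. A referee who retained
entanglement could receive that message by dense coding. Likewise, quantized
games can be imitated by larger classical games \cite{vEP}. We therefore compare
quantum and classical mediation at equal message size.

Table~\ref{tab:results} shows what will be proved for the three examples. The
general results are Theorems~\ref{thm:necessary}, \ref{thm:pure},
\ref{thm:exact}, \ref{thm:symmetric} and \ref{thm:generic}.

\begin{table}[h]
\centering\small
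\begin{tabular}{l|c|c|c}
 & correlated & uniform \cite{Bleiler} & maximum on $\QE(G)$\\ \hline
Prisoner's Dilemma, $W$ & $1$ & $9/4$ & $13/5$\\
Chicken, $W$ & $5/3$ & $1$ & $7/4$\\
Simplified Poker, $u_1$ & $5/6$ & $15/16$ & $15/14$
\end{tabular}
\caption{Best correlated, uniform quantum, and best quantum equilibria}
\label{tab:results}
\end{table}

We begin with a constraint on all qubit protocols.

\begin{theorem}\label{thm:necessary}
Let $d=2$. Every $\mu\in\QE(G)$ is a shift equilibrium. If $\mu$ arises from a
proper protocol in which every $M^k_s$ is a product operator, then $\mu$ is a
correlated equilibrium.
\end{theorem}

The difficulty is that a player does not know the key, and so may not know which
operation reverses her move. We show that she can nevertheless always randomize
her move without affecting the other moves. Step 3 adapts the no-programming
argument of Nielsen and Chuang \cite{NC}.

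\begin{proof}
\emph{Step 1: the measurement.} Fix a key $k$. The $2^n$ classical profiles
produce perfectly distinguishable states in a space of dimension $2^n$. These
states are therefore pure and form an orthonormal basis $(\psi_s)$, and $M^k_s$
is the projection onto $\psi_s$.

Fix a player $i$ and write $s=(a,t)$, where $a$ is her move. A local channel
does not change the state of the other systems. Hence the marginal $\beta_a$ of
$\psi_{a,t}$ on qubit $i$ does not depend on $t$, and the marginal on the other
qubits does not depend on $a$. In particular $\beta_0$ and $\beta_1$ have the
same rank. Call $k$ \emph{linked} if this rank is two and \emph{free} if it is
one. For a free key, $\psi_{a,t}=\phi_a\otimes\chi_t$ up to phase, with
orthonormal bases $(\phi_a)$ and $(\chi_t)$.

If all $M^k_s$ are products, all keys are free for all players. Deviating to
$C_{i,a}$ then fixes the $i$th move at $a$ and preserves the joint distribution
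of the others. This proves the second assertion.

\emph{Step 2: the reversing operation of a linked key.} Let
$V_a:\mathcal H_i\to\mathbb C^2\otimes E$ be Stinespring isometries for
$C_{i,a}$, with a common environment $E$. Put $R=V_1V_0^\dagger$, which is
isometric on the range of $V_0$. Let $L_k$ be the support of the marginal of
$\rho_k$ on $\mathcal H_i$.

If the others play $t$ and player $i$ applies $V_a$, the $n$ qubits are in the
pure state $\psi_{a,t}$. They are thus uncorrelated with $E$, whose state
$\eta_a$ does not depend on $t$. With $E_k=\supp\eta_0$ we obtain
\[
V_0L_k=\supp\beta_0\otimes E_k,\qquad
R(\psi_{0,t}\otimes e)=\psi_{1,t}\otimes T_te\quad(e\in E_k),
\]
for linear isometries $T_t:E_k\to E$. For a free key this gives
$R(\phi_0\otimes e)=\phi_1\otimes Te$ with $T$ an isometry.

For a linked key, write $\psi_{0,t}=\ket0\otimes v_0+\ket1\otimes v_1$, where
$v_0,v_1$ are linearly independent. Applying functionals dual to $v_0,v_1$ to
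the other qubits shows that $R=F_t\otimes T_t$ on $\mathbb C^2\otimes E_k$ for
some operator $F_t$. As $R$ and $T_t$ are isometric there, $F_t$ is unitary. As
$R$ does not depend on $t$, all the $F_t$ agree up to phase with one unitary
$F^k$. It takes $\psi_{0,t}$ to a multiple of $\psi_{1,t}$, so orthogonality
gives $\tr(\beta_0F^k)=0$. The two eigenvalues of $F^k$ are therefore opposite,
and $(F^k)^2$ is scalar. Thus $F^k$ exchanges the lines through $\psi_{0,t}$ and
$\psi_{1,t}$ for every $t$.

\emph{Step 3: comparing keys.} Let $k$ be linked, and let $l$ be a key with
$L_l$ not orthogonal to $L_k$. Choose $e\in E_k$ and $e'\in E_l$ with
$\langle e,e'\rangle\ne0$. By Step 2 there are vectors $f,f'\in E$ with
\[
R(\xi\otimes e)=F^k\xi\otimes f,\qquad R(\xi'\otimes e')=\xi''\otimes f'.
\]
Here $\xi$ is arbitrary. If $l$ is linked, $\xi'$ is arbitrary and
$\xi''=F^l\xi'$. If $l$ is free, $(\xi',\xi'')$ is its pair $(\phi_0,\phi_1)$.
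Since $R$ preserves the inner product of these vectors,
\[
\langle\xi,\xi'\rangle\langle e,e'\rangle
=\langle F^k\xi,\xi''\rangle\langle f,f'\rangle\qquad\text{for all }\xi .
\]
So $F^k\xi'=\kappa\xi''$ with
$\kappa=\langle f,f'\rangle/\langle e,e'\rangle$. If $l$ is linked, $F^l$ equals
$F^k$ up to phase. If $l$ is free, $F^k$ exchanges the lines through $\phi_0$
and $\phi_1$.

\emph{Step 4: the deviation.} For each unitary $F$, taken up to phase, let $L^F$
be the span of the $L_k$ over linked keys with $F^k=F$. By Step 3 these
subspaces are mutually orthogonal. Given an equilibrium with outcome $\mu$, let
player $i$ deviate as follows. She makes the projective measurement given by the
spaces $L^F$ and the orthogonal complement of their sum. On finding $L^F$ she
applies her equilibrium channel and then, with probability $\frac12$, applies
$F$. On finding the complement she sends the maximally mixed qubit.

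Let $\mu_k$ be the equilibrium outcome given $k$. If $k$ is linked, her
measurement has a certain result and does not disturb the state. By Step 2 the
new outcome is the average of $\mu_k$ and $\mu_k+e_i$. If $k$ is free, the
referee measures qubit $i$ separately from the others, so the distribution of
$t$ is unchanged. By Step 3, every $F$ that can occur exchanges the lines
through $\phi_0$ and $\phi_1$. The new outcome is thus invariant under reversal
of $a$, and is again the average of $\mu_k$ and $\mu_k+e_i$.

The deviation therefore pays $\frac12u_i(\mu)+\frac12u_i(\mu+e_i)$, and
\eqref{eq:shift} follows.
\end{proof}

A referee who receives classical bits uses operators $M^k_s$ that are diagonal
in a product basis. By Step 1 they have rank one and so are products. One-bit
messages therefore yield only correlated equilibria.

\section{Communication via Keyed EWL Protocols}

We turn to constructions. Let $\zeta=e^{2\pi\ii/d}$, and define
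$X\ket y=\ket{y+1}$ and $Z\ket y=\zeta^y\ket y$ on $\mathbb C^d$. For $s\in S$
put $Z^s=\bigotimes_jZ^{s_j}$, and similarly for $X^s$. Call
$\psi\in(\mathbb C^d)^{\otimes n}$ \emph{flat} if all its coordinates $\psi(y)$
have modulus $d^{-n/2}$. The vectors $Z^s\psi$ then form an orthonormal basis.

\begin{definition}
In a \emph{keyed EWL protocol} each key specifies a flat vector $\psi$. The
referee distributes $\psi$, possibly with private classical advice, and measures
the returned systems in the basis $(Z^s\psi)_{s\in S}$.
\end{definition}

Such a protocol is proper, with $C_{i,a}$ given by $Z^a$. To see the usual EWL
form, let $J$ be the diagonal gate with entries $d^{n/2}\psi(y)$. It commutes
with the classical moves. The referee applies $J$ to the uniform superposition,
lets the players act, applies $J^\dagger$, and reads each system in the Fourier
basis. For $n=d=2$, the single gate $J=\exp(\ii\gamma Z\otimes Z/2)$ gives the
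protocol of \cite{EWL} after a change of basis.

For any $d$, a player in a keyed EWL protocol can follow her channel by $Z^g$,
which translates the outcome by $ge_i$. So every equilibrium outcome of such a
protocol is a shift equilibrium. The next theorem is a converse.

\begin{theorem}\label{thm:pure}
Let $n,d\ge2$. Suppose that $\mu$ is either a correlated equilibrium, or a shift
equilibrium with $u_i(\mu)\ge\tau_i$ for all $i$. Then there is a keyed EWL
protocol without advice in which the unitary profile $(X,\dots,X)$ is a Nash
equilibrium, against all channels, with outcome $\mu$.
\end{theorem}

\begin{proof}
The function $q(y)=\exp(-\pi\ii\,y(y+d)/d)$ is well defined on $\mathbb Z_d$,
and $q(y-1)/q(y)$ is a constant multiple of $\zeta^y$. Let
$\mathbf 1=(1,\dots,1)$. The referee draws $a$ from $\mu$, with
$0\le a_j<d$, and prepares
\[
\psi(y)=d^{-n/2}\,h(y)\prod_jq(y_j)^{a_j},
\]
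where $|h|=1$ and $h$ is constant on cosets of $\langle\mathbf 1\rangle$. Then
$X^{\mathbf 1}\psi$ is a multiple of $Z^a\psi$. So $(X,\dots,X)$ yields $a$, and
its outcome is $\mu$.

If $\mu$ is a correlated equilibrium, take $h=1$. The state and the measurement
are then products. A deviation by player $i$ replaces $a_i$ by a random function
of $a_i$ and leaves the other moves alone, so it is not profitable.

In the other case, let the values of $h$ on the cosets be independent uniform
cube roots of unity, independent of $a$. Suppose player $i$ deviates. Write a
Kraus operator of her channel as $\big(\sum_{m\in\mathbb Z_d}D_mX^m\big)X$ with
each $D_m$ diagonal. Up to phase, the corresponding amplitude of $b\in S$ is
\[
d^{-n}\sum_m\sum_{y\in S}\zeta^{(a-b)\cdot y}E_m(y_i)H_{m,y},
\qquad H_{m,y}=\overline{h(y)}\,h(y-me_i),
\]
where $E_m(x)=D_m(x)\,\zeta^{-a_im}\big(q(x-m)/q(x)\big)^{a_i}$. Note that
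$E_0=D_0$ and $H_{0,y}=1$.

For $m\ne0$, the mean of $H_{m,y}\overline{H_{m',y'}}$ is $1$ if $m'=m$ and
$y'-y\in\langle\mathbf 1\rangle$, and is $0$ otherwise. Indeed, each independent
value of $h$ occurs in this product with an exponent between $-2$ and $2$, so
the mean vanishes unless all exponents are zero. Since $n\ge2$, the points $y$
and $y-me_i$ lie in different cosets. Cancellation therefore requires $y'$ to
lie in the coset of $y$, and $y'-m'e_i$ in that of $y-me_i$. This forces $m'=m$.

Averaged over $h$, the squared modulus of the amplitude is thus
\[
\Big|d^{-n}\sum_y\zeta^{(a-b)\cdot y}D_0(y_i)\Big|^2
+d^{-2n}\sum_{m\ne0}\sum_y\sum_{l\in\mathbb Z_d}
\zeta^{-l(a-b)\cdot\mathbf 1}E_m(y_i)\overline{E_m(y_i+l)} .
\]
Expand $D_0=\sum_g\alpha_gZ^g$. The first term is $|\alpha_g|^2$ if $b=a+ge_i$
and vanishes at all other $b$, and the $\alpha_g$ do not depend on $a$. The
second term is nonnegative, being the variance of the amplitude, and it depends
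on $b$ only through $\sum_jb_j$.

Now sum over Kraus operators and average over $a$. The outcome of the deviation
is a convex combination of the distributions $\mu+ge_i$ and $\nu_c$. By
hypothesis none of these pays player $i$ more than $u_i(\mu)$.
\end{proof}

Secrecy is what permits a pure equilibrium. The counterstrategy of
\cite{BHcomment} depends on the gate, which the players here do not know.

For qubits there is a second useful family of keys, built from graph states
\cite{HEB} and analyzed by the standard twirling argument \cite{BDSW}. For a
symmetric $n\times n$ matrix $\Gamma$ over $\mathbb F_2$, with entries read as
$0$ or $1$, put
\[
\psi_\Gamma(y)=2^{-n/2}\,\ii^{\sum_j\Gamma_{jj}y_j}
(-1)^{\sum_{j<l}\Gamma_{jl}y_jy_l},\qquad y\in\{0,1\}^n .
\]
In a \emph{matrix protocol} the referee draws $\Gamma$ and the advice from some
joint distribution. He draws $v\in S$ uniformly and independently, and uses
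$\psi=Z^v\psi_\Gamma$. A \emph{Pauli strategy} applies $X^{x_i}Z^{z_i}$, where
the bits $x_i,z_i$ may depend on the player's advice.

\begin{lemma}\label{lem:matrix}
In a matrix protocol, Pauli strategies yield the profile $\Gamma x+z$. Against
Pauli strategies, any strategy has the same outcome as some mixture of Pauli
strategies.
\end{lemma}

\begin{proof}
We have
$\psi_\Gamma(y+e_j)=\ii^{\Gamma_{jj}}(-1)^{(\Gamma y)_j}\psi_\Gamma(y)$. Hence
$X^xZ^z\psi$ is a multiple of $Z^{\Gamma x+z}\psi$, which is the first claim.

Condition on $\Gamma$ and the advice, and let $P$ be a Pauli operator on qubit
$i$. Replacing $\psi$ by $P\psi$ only translates $v$, up to phase, so it does
not change the outcome. Since $P$ commutes up to sign with every $Z^s$, this
replacement has the same effect as replacing each Kraus operator $K$ of player
$i$ by $P^\dagger KP$. Expand $K$ in the Pauli basis and average over the four
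choices of $P$. The cross terms cancel. What remains is a mixture of Pauli
operators whose weights depend only on her channel, hence only on her advice.
\end{proof}

We can now characterize the equilibrium outcomes that improve on the uniform
outcome of \cite{Bleiler} for all players, apart from a margin that is
exponentially small in $n$.

\begin{theorem}\label{thm:exact}
Let $d=2$, and let $\mu$ satisfy one of the following conditions:
\begin{enumerate}
\item[(a)] $u_i(\mu)\ge\tau_i$ for all $i$;
\item[(b)] $u_i(\mu)\ge\bar u_i+2^{1-n}(\max u_i-\min u_i)$ for all $i$.
\end{enumerate}
Then $\mu\in\QE(G)$ if and only if $\mu$ is a shift equilibrium.
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:necessary} and \ref{thm:pure}, it remains to realize a
shift equilibrium satisfying (b). Let $b_1,\dots,b_{n-1}$ be a basis of the
field $\mathbb F_{2^{n-1}}$ over $\mathbb F_2$, and let $b_n$ be their sum. Any
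$n-1$ of these elements form a basis. Draw a nonzero field element $\theta$
uniformly, and put $\Gamma_{jl}=\operatorname{Tr}(\theta b_jb_l)$ for $j\ne l$,
where $\operatorname{Tr}$ is the field trace. Let the diagonal entries be
independent fair bits. The trace form is nondegenerate, so each column
$\Gamma e_i$ is uniform on $S\setminus\{0,e_i\}$.

Independently draw $a$ from $\mu$ and $x$ uniformly from $S$. Put
$z=a+\Gamma x$ and advise player $i$ to apply $X^{x_i}Z^{z_i}$. Obedience yields
$a$. Given $(a,\Gamma)$, the pair $(x_i,z_i)$ is uniform, because
$\Gamma_{ij}=1$ for some $j\ne i$. Each player's advice is therefore independent
of $(a,\Gamma)$.

By Lemma~\ref{lem:matrix} we need only check Pauli deviations. Changing $z_i$
alone gives $\mu+e_i$, which is not profitable. Changing $x_i$ gives,
conditionally on $a$, the uniform distribution on $S\setminus\{a,a+e_i\}$. Its
total variation distance from the uniform distribution on $S$ is $2^{1-n}$, so
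by (b) this deviation is not profitable either.
\end{proof}

\section{Applications}

For symmetric games the thresholds do not affect the optimum.

\begin{theorem}\label{thm:symmetric}
Let $G$ be symmetric, and let $W^*$ be the maximum of $W$ subject to the linear
inequalities \eqref{eq:shift}. Some keyed EWL protocol without advice has the
equilibrium $(X,\dots,X)$ paying $W^*$ to every player. No equilibrium of a
keyed EWL protocol has greater welfare. If $d=2$, no equilibrium of any proper
protocol has greater welfare.
\end{theorem}

\begin{proof}
The upper bounds have been proved. Each $\nu_c$ is symmetric, so the $\tau_i$
have a common value $\tau$. A distribution $\nu_c$ paying $\tau$ is a shift
equilibrium, because $\nu_c+ge_i=\nu_{c+g}$. Hence $W^*\ge\tau$. Averaging an
optimal shift equilibrium over permutations of the players gives one that pays
$W^*$ to everyone. Theorem~\ref{thm:pure} applies to it.
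\end{proof}

Quantization cannot raise welfare if some correlated equilibrium already attains
$\max_{s\in S}W(s)$. In two large classes of games this is the only obstruction.

\begin{theorem}\label{thm:generic}
Let $d=2$, and suppose that $G$ is either
\begin{enumerate}
\item[(a)] a generic symmetric $n$-player game, meaning one outside the zero set
of a certain nonzero polynomial in the payoffs; or
\item[(b)] a $2\times2$ game with a pure Nash equilibrium in which each player's
four payoffs are distinct.
\end{enumerate}
If no correlated equilibrium attains $\max_sW(s)$, then some $\mu\in\QE(G)$ has
greater welfare than every correlated equilibrium.
\end{theorem}

\begin{proof}
(a) Let $\Delta_j$ be the gain from playing $1$ instead of $0$ when $j$
opponents play $1$. For $0\le k\le n$ let $w_k$ be the welfare when $k$ players
play $1$, and put
\[
A_k=(n-k)\Delta_k,\qquad B_k=-k\Delta_{k-1},\qquad g_k=A_k+B_k,
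\]
with $A_n=B_0=0$. A symmetric outcome is given by the probabilities $p_k$ that
$k$ players play $1$. It is a correlated equilibrium exactly when
$\sum p_kA_k\le0$ and $\sum p_kB_k\le0$. It is a shift equilibrium exactly when
$\sum p_kg_k\le0$.

Call $G$ generic if the vectors $(A_k,B_k)$ are pairwise linearly independent
and no three of the points $(g_k,w_k)$ are collinear. None of the determinants
involved vanishes identically. For the first kind take all $\Delta_j=1$. For the
second kind take the Prisoner's Dilemma if $n=2$. If $n\ge3$, take
$u_i=s_i+j(j-1)$, where $j$ is the number of opponents playing $1$. Then
$g_k=n-2k$ and $nw_k=k+(n-2)k(k-1)$, so the points lie on a parabola.

Suppose a correlated equilibrium has welfare $W^*$. We may take it to be
symmetric, with probabilities $p_k$. By linear programming duality there is
$\lambda\ge0$ such that $\lambda\sum p_kg_k=0$ and $p$ is supported on the
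maximizers of $w_k-\lambda g_k$. By genericity there are at most two maximizers.
If $\lambda>0$, both correlated equilibrium inequalities are equalities, so
$\sum p_k(A_k,B_k)=0$. This contradicts pairwise independence. Hence
$\lambda=0$ and $p$ attains $\max_sW(s)$, contrary to hypothesis. So $W^*$
exceeds the welfare of every correlated equilibrium, and
Theorem~\ref{thm:symmetric} applies.

(b) Let $a^*\in S$ maximize $W$. We first show that, after relabeling, there are
a correlated equilibrium $\mu_0$ of greatest welfare and a move $b$ with the
following properties. Under $\mu_0$, player 1 is sometimes told $b$, player 2 is
sometimes told $0$, and each then strictly prefers to obey. Moreover
$u_1(a^*)>u_1(b,0)$.

If a pure equilibrium is optimal among correlated equilibria, label it $00$ and
take it as $\mu_0$. It is strict, and some player prefers $a^*$ to it. Call her
player 1 and take $b=0$. This covers all games with a dominant strategy, since
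their only correlated equilibrium is pure.

Otherwise the game has two strict equilibria, which we label $00$ and $11$. The
remaining profiles are $a^*$ and another, $a'$. Adding the four equilibrium
inequalities gives $W(a^*)+W(a')<W(00)+W(11)$, so $a'$ has strictly the least
welfare. Let player 1 be one who prefers $a^*$ to $a'$. Exchanging both players'
labels if necessary, we have $a^*=01$ and $a'=10$. Removing mass from $10$ and
renormalizing preserves the correlated equilibrium inequalities and raises $W$,
so an optimal $\mu_0$ has $\mu_0(10)=0$. As no pure equilibrium is optimal,
$\mu_0(01)>0$. Obedience then forces $\mu_0(00)>0$ and $\mu_0(11)>0$. Thus $b=1$
has the required properties.

Now define a matrix protocol. With probability $1-\varepsilon$ draw $a$ from
$\mu_0$ and put $t=a_2$. With probability $\varepsilon$ put $a=a^*$ and $t=0$.
Let $\Gamma_{11}=a_1$ and $\Gamma_{12}=a_2+t$, let $\Gamma_{22}$ be an
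independent fair bit, and tell $t$ to player 2. The strategies $(X,Z^t)$ yield
$a$.

The Pauli deviations of player 1 yield $(b,t)$, $(b+1,t)$ or $a+e_1$. The first
gains nothing in either branch of the lottery. The other two lose strictly at
$\varepsilon=0$. The Pauli deviations of player 2 yield $a+e_2$, or the move
$a_1+a_2+t$ for player 1 together with a fair bit for player 2. When $t=a_2$,
they amount to disobeying $\mu_0$ with probability $1$ or $\frac12$. So they
gain nothing given $t=1$, and they lose strictly at $\varepsilon=0$ given $t=0$.
By Lemma~\ref{lem:matrix} we have an equilibrium for small $\varepsilon>0$. Its
welfare is $(1-\varepsilon)W(\mu_0)+\varepsilon W(a^*)>W(\mu_0)$.
\end{proof}

We finish with the games of Table~\ref{tab:games}. Write an outcome as
$(p,r,t,q)=(\mu(00),\mu(01),\mu(10),\mu(11))$.

\begin{theorem}
In the Prisoner's Dilemma, the Pareto frontier of the payoffs of $\QE(G)$ is the
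broken line through
\[
(5/3,\,10/3),\qquad(13/5,\,13/5),\qquad(10/3,\,5/3).
\]
In particular the greatest equilibrium welfare is $13/5$. In Chicken the
greatest equilibrium welfare is $7/4$. All these payoffs are attained by $(X,X)$
in keyed EWL protocols without advice.
\end{theorem}

\begin{proof}
In the Prisoner's Dilemma, the shift inequality of player 2 is
$\delta:=2p-2r+t-q\le0$. Since $u_1=3p+5t+q$ and $u_2=3p+5r+q$,
\begin{align*}
14u_1+11u_2&=65+5\delta-35q\le65,\\
3u_1&=10+5\delta-11p-2q\le10 .
\end{align*}
By Theorem~\ref{thm:necessary} these bounds and their mirror images hold on
$\QE(G)$. They say that every equilibrium payoff is weakly dominated by a point
of the broken line.

The shift equilibrium $(\frac15,\frac25,\frac25,0)$ pays $13/5$ to each player,
and $\tau_i=5/2$. Theorem~\ref{thm:pure} realizes it.

For the shift equilibrium $(0,\frac23,\frac13,0)$, which pays $(5/3,10/3)$, use
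a matrix protocol. Let $(a,g)$ be $(01,0)$, $(01,1)$, $(10,0)$, $(10,1)$ with
probabilities $\frac49,\frac29,\frac19,\frac29$. Put $\Gamma_{12}=g$ and
$\Gamma_{jj}=a_j+g$, so that $(X,X)$ yields $a$. The deviation $XZ$ is a shift
and is not profitable. The deviation $Z^b$ of player 1 yields $(g+b,a_2+g)$ and
pays her $5/3$ for either $b$. The deviation $Z^b$ of player 2 yields
$(a_1+g,g+b)$ and pays him $8/3$ or $3$. By Lemma~\ref{lem:matrix}, $(X,X)$ is
an equilibrium.

The other endpoint is symmetric. A secret lottery between two of these protocols
keeps $(X,X)$ an equilibrium, which gives the two segments.

In Chicken both shift inequalities read $p+q\le r+t$. Thus $p\le\frac12$ and
$W\le2p+\frac32(1-p)\le\frac74$. Equality holds at
$(\frac12,\frac14,\frac14,0)$, and Theorem~\ref{thm:symmetric} applies.
\end{proof}

By contrast, a correlated equilibrium of Chicken has $p\le r$ and $p\le t$, so
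$p\le\frac13$ and $W\le\frac53$.

Simplified Poker needs a further argument. The shift equilibrium
$(0,0,\frac12,\frac12)$ pays player 1 the amount $5/4$, and the next theorem
shows that it is not in $\QE(G)$. So the payoff hypothesis of
Theorem~\ref{thm:exact} cannot simply be dropped.

\begin{theorem}
In every proper protocol for Simplified Poker, player 2 has a strategy that
holds player 1 to at most $15/14$. In some keyed EWL protocol, player 1 has a
strategy that earns $15/14$ against every strategy. Hence the maximum of $u_1$
on $\QE(G)$ is $15/14$.
\end{theorem}

\begin{proof}
As $u_1=\frac54(p+2q)$, the payoff $15/14$ corresponds to $p+2q=6/7$.

Let player 2 use $C_{2,1}$ and then apply $I,X,Z,XZ$ with probabilities
$\frac17,\frac27,\frac27,\frac27$. This last step is the channel
$\xi\mapsto\frac47\tr(\xi)I-\frac17\xi$. Fix a key and a strategy of player 1.
Let $\sigma$ be the state of the two qubits before the last step, and $\sigma_1$
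its first marginal. The referee receives $\frac47\sigma_1\otimes I-\frac17\sigma$.

By Step 1 in the proof of Theorem~\ref{thm:necessary}, $M_{ab}$ projects onto a
vector $\psi_{ab}$ whose marginals $\beta_a$ and $\beta'_b$ depend only on $a$
and on $b$ respectively. These marginals all have the same spectrum. From
$\sum M_{ab}=I$ we get $\beta_0+\beta_1=\beta'_0+\beta'_1=I$. The formula for
the last step holds in every basis, so we may choose local bases in which
\[
\beta_0=\beta'_0=\tfrac12(I+cZ),\qquad\beta_1=\beta'_1=\tfrac12(I-cZ),
\qquad0\le c\le1 .
\]
Write $Z_1,Z_2$ for $Z$ on the two qubits. Then $\tr(\sigma Z_2)=-c$, and for
this key
\[
7(p+2q)=4\tr[\sigma_1(\beta_0+2\beta_1)]-\tr[\sigma(M_{00}+2M_{11})]
=6-\tr(\sigma O),
\]
where
\[
O=2cZ_1+\lambda(Z_2+cI)+M_{00}+2M_{11},\qquad\lambda=\frac{2c}{1+c}\in[0,1].
\]
It suffices to show that $O$ is positive semidefinite. This is clear if $c=0$.

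If $c>0$, the Schmidt decomposition shows that $\psi_{00}$ and $\psi_{11}$ span
the same plane as $\ket{00}$ and $\ket{11}$. The vectors $\ket{10}$ and
$\ket{01}$ are then eigenvectors of $O$, with eigenvalues $0$ and
$2c-\lambda(1-c)\ge0$. Regard the plane as a qubit with Pauli matrices
$\tilde X,\tilde Z$, and put $s=\sqrt{1-c^2}$. After a choice of phases,
$M_{00}=\frac12(I+c\tilde Z+s\tilde X)$ and $M_{11}=I-M_{00}$ on the plane.
There $O$ equals
\[
\big(\lambda c+\tfrac32\big)I+\big(\lambda+\tfrac32c\big)\tilde Z
-\tfrac s2\tilde X .
\]
This has positive trace and determinant $s^2(2-\lambda^2)\ge0$, which proves the
first assertion.

For the second, use a matrix protocol with $\Gamma_{11}=1$ and with
$\Gamma_{22}$ an independent fair bit. With probability $\frac37$, put
$\Gamma_{12}=0$ and advise player 1 to apply $Z$. With probability $\frac47$,
put $\Gamma_{12}=1$ and advise $I$ or $X$ with equal probability. If she obeys,
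the outcomes against the Pauli strategies of player 2 are
\[
I:\ \big(\tfrac27,0,\tfrac37,\tfrac27\big),\qquad
Z:\ \big(0,\tfrac27,\tfrac27,\tfrac37\big),\qquad
X,\,XZ:\ \big(\tfrac17,\tfrac17,\tfrac5{14},\tfrac5{14}\big).
\]
Each has $p+2q=6/7$. By Lemma~\ref{lem:matrix} the same holds against every
strategy. In this protocol the two strategies we have described form a saddle
point, and hence an equilibrium.
\end{proof}

\section{Conclusion}

In two-strategy games, proper protocols with one-bit messages yield the
correlated equilibria. With one-qubit messages, each player's two obedience
inequalities are replaced by their sum. That sum is a necessary condition in
every proper protocol, and it is sufficient above the thresholds of
Theorem~\ref{thm:exact}. The advantage observed in \cite{Bleiler} thus extends
to large classes of games, and its exact size is now known for all symmetric
two-strategy games and for player 1 in Simplified Poker.

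Three questions are not settled here. We have not described all of $\QE(G)$
below the thresholds. For $d>2$, our upper bound covers keyed EWL protocols
only. Finally, the constructions use a secret key, and we have not determined
the best equilibrium obtainable from a single, publicly known, partially
entangling gate.

\end{document}
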